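\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
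\newcommand{\de}{\partial}
\newcommand{\re}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Shift operators and almost duality]{Shift operators and the almost duality of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (primary), 53D45, 37K10}
\keywords{Gromov--Witten theory, Frobenius manifolds, almost duality, shift operators, Virasoro constraints.}

\begin{abstract}
Brini, Carlet and Rossi proved that the equivariant quantum cohomology of the resolved conifold, with its anti-diagonal torus action, is almost dual in the sense of Dubrovin to a conformal Frobenius manifold with non-constant unit. We determine the exact range of this phenomenon. Let $Y$ be a quasi-projective Calabi--Yau threefold with a volume-preserving $\bbC^*$-action, subject to mild properness conditions. Neither toric symmetry nor semisimplicity is assumed. We first show that the shift operator of the action is a symmetry of the total ancestor potential, and we locate its poles. We then prove that the quantum cohomology of $Y$ is an almost dual if and only if the action is free at one of the two ends of $Y$. In that case the non-constant unit is the Seidel element, and the duality holds in all genera.
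\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Frobenius manifolds link Gromov--Witten theory to integrable hierarchies. Let $Y$ be a smooth variety with an action of $T=\bbC^*$, and let $\nu$ be the equivariant parameter. The equivariant Gromov--Witten invariants of $Y$ are the integrals
\[
\big\langle \phi_1\psi^{k_1},\dots,\phi_n\psi^{k_n}\big\rangle_{g,n,\beta}
=\int_{[\overline{\cM}_{g,n}(Y,\beta)]^{\rm vir}}\prod_{i=1}^n\ev_i^*(\phi_i)\,\psi_i^{k_i},
\]
defined by localization \cite{GP} when $Y$ is not compact. In genus zero they define a Frobenius manifold $QH_T(Y)$ with constant unit. Once $\nu$ is given a numerical value, the degree axiom no longer supplies an Euler vector field, and the second Poisson bracket of the principal hierarchy is lost with it.

Structures of the same kind arise from Dubrovin's almost duality \cite{Du}. If a conformal Frobenius manifold has charge one, its dual has a constant unit and in general no Euler field. To recognize $QH_T(Y)$ as such a dual is therefore to restore both the grading and the second bracket. This leads to the following

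\begin{ques}\label{ques}
For which Calabi--Yau threefolds $Y$, and for which volume-preserving actions of $T$, is $QH_T(Y)$ the Dubrovin dual of a conformal Frobenius manifold? When it is, does the duality persist in higher genus?
\end{ques}

The first example is due to Brini, Carlet and Rossi \cite{BCR}. Motivated by a conjecture of Brini \cite{Br}, they attached to the Ablowitz--Ladik hierarchy a conformal Frobenius manifold $\cM_{AL}$ whose unit is not constant. They showed that its dual is the quantum cohomology of the resolved conifold with the anti-diagonal action. Further toric examples came from rational reductions of 2D-Toda \cite{BCRR}, and Brini, Ma and Strachan \cite{BMS} treated the resolutions of du Val singularities. These are genus zero results, obtained by computing both sides.

In higher genus, Liu, Yang, Zhang and Zhou \cite{LYZZ} conjectured that a linear change of variables relates the potential of the resolved conifold to that of $\bbP^1$, whose Frobenius manifold is a Legendre transform of $\cM_{AL}$. Xiong, Yu and Zhou \cite{XYZ} recently proved this for the anti-diagonal action, using topological recursion.

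\subsection{Almost duality and the two ends of a threefold}

In this paper we answer Question~\ref{ques}. Let $Y^+$ and $Y^-$ be the sets of points $y$ such that $t\cdot y$ has a limit as $t\to0$ and as $t\to\infty$ respectively, and put $Z=Y^+\cap Y^-$. We assume that the action is effective, that $Y^\pm$ are closed, and that $Z$ is projective, connected and not a point. Our main result, Theorem~\ref{thm:main}, says that three conditions are equivalent: \emph{$QH_T(Y)$ is a Dubrovin dual; the Gromov--Witten theory of $Y$ is dual to a conformal theory in all genera; $T$ acts freely on $Y^-\setminus Z$ or on $Y^+\setminus Z$.} It also identifies the non-constant unit with the Seidel element \cite{Se} of the action. The theorem covers non-toric targets, targets containing compact surfaces, and targets whose quantum cohomology is not semisimple.

In Section~\ref{sec:duality} we formulate the duality in all genera and show that it reduces to Dubrovin's in genus zero. In Section~\ref{sec:shift} we prove that the shift operator $\nu\mapsto\nu+z$ is conjugate to a combination of Virasoro operators of the fixed locus, and that its poles come from non-free orbits which run off to infinity. Section~\ref{sec:main} contains the main theorem and some examples, and Section~\ref{sec:outlook} lists open problems.

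Several of our tools are borrowed. Shift operators and their localization formula are due to \cite{BMO,MO,Ir}. The method of excluding poles through the properness of the fixed loci of subtori comes from \cite{MO,Ok}, and our freeness condition is akin to the minuscule condition of \cite{MO}. The all-genus localization formula of Appendix~\ref{app} follows Givental \cite{Gi2} and Coates, Givental and Tseng \cite{CGT}. In rank one, the Virasoro group has been used to relate Hodge integrals to the Witten--Kontsevich function \cite{Al,YZ}.

\section{Almost duality in all genera}\label{sec:duality}

We work over the field $\bbK=\bigcup_N\bbC((Q^{1/N}))$. Vector spaces are $\bbZ/2$-graded, structure maps are even, and Koszul signs are suppressed. Frobenius manifolds are formal germs over $\bbK$.

\subsection{Conformal Frobenius manifolds with non-constant unit}

Following \cite{BCR,LQZ}, a \emph{conformal Frobenius manifold} consists of a flat metric $\eta$, a commutative associative product given by a prepotential, a unit $e$ which need not be constant, and an affine vector field $E$ with $L_E(\cdot)=\cdot$ and $L_E\eta=(2-d)\eta$. If $\cU=E\,\cdot$ is invertible, the \emph{Dubrovin dual} is the structure
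\[
g(X,X')=\eta(\cU^{-1}X,X'),\qquad X\star X'=\cU^{-1}(X\cdot X').
\]
Its unit is $E$, and $L_Eg=(1-d)g$. A dual with constant unit therefore requires $d=1$. The next lemma is Dubrovin's shift of twisted periods \cite{Du}, in a form which does not use $\nabla e=0$.

\begin{lem}\label{lem:periods}
Let $d=1$ and $\mu=\frac12-\nabla E$, and put $B'(s)=(s+\frac12-\mu)\,\cU^{-1}$. If a $1$-form $\xi$ satisfies $\nabla^g_X\xi=-s\,\xi\circ(X\star)$ for all $X$, then $\xi\circ B'(s)$ satisfies the same equation with $s+1$ in place of $s$. Moreover $B'(-s-1)^*=-B'(s)$, where the adjoint is taken with respect to $g$.
\end{lem}

\begin{proof}
Identify $1$-forms with vectors by $\eta$, and write $C_X=X\,\cdot$. The operator $\mu$ is constant and skew for $\eta$, which gives the last claim. Homogeneity and the symmetry of $\nabla C$ give $\nabla_X\cU=C_X-[\mu,C_X]$. Hence the torsion-free connection $\nabla_X+C_X\cU^{-1}(\frac12+\mu)$ on $1$-forms preserves $\eta(\cU\,\cdot\,,\cdot)$, so it is $\nabla^g$. The equation for $\xi$ now reads $\nabla_X\xi=-C_X\xi'$, where $\xi'=\xi\circ B'(s)$ satisfies $\cU\xi'=(s+\frac12+\mu)\xi$. Differentiating this relation gives $\cU\nabla_X\xi'=-C_X(s+\frac32+\mu)\xi'$.
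\end{proof}

\subsection{Ancestor potentials and their symmetries}

Let $H$ be a finite-dimensional space with a non-degenerate pairing. The space $\HH=H((z))$ carries the symplectic form $\Omega(f,f')=\operatorname{Res}_{z=0}(f(-z),f'(z))\,dz$ and the polarization $\HH_+=H[[z]]$, $\HH_-=z^{-1}H[z^{-1}]$. We call an isomorphism \emph{filtered} if it maps $z^j\HH_+$ onto $z^j\HH_+$ for every $j$.

Of a cohomological field theory (CohFT) $c_{g,n}$ on $H$ we require only the symmetry and gluing axioms. Its ancestor potential, which we consider up to a constant factor, is
\[
\cA=\exp\sum_g\hbar^{g-1}\cF_g,\qquad
\cF_g=\sum_n\frac1{n!}\int_{\overline{\cM}_{g,n}}c_{g,n}\big(\mathbf t(\psi_1),\dots,\mathbf t(\psi_n)\big).
\]
Given an even vector $v\in\HH_+$, we regard $\cA$ as a function of $\mathbf q=\sum q_jz^j=\mathbf t-zv$. A \emph{symmetry} of $\cA$ is an infinitesimally symplectic operator $\ell$, with $\ell z^j\HH_+\subset z^{j-1}\HH_+$ for all $j$, whose quantization \cite{Gi1} has $\cA$ as an eigenfunction. We call $\cA$ \emph{rational} if the Taylor coefficients in $q_0$ of the first derivatives of each $\cF_g$ are rational functions of $q_1,q_2,\dots$.

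\begin{defn}
A \emph{theory} is a pair $(\cA,v)$ as above such that $\cA$ is rational, $\cF_0$ is homogeneous of degree two in $\mathbf q$, and $z^{-1}$ is a symmetry. It is \emph{conformal} if it has a symmetry
\[
\ell_0=z\de_z+\tfrac12+\mu+\cU/z,\qquad \mu,\cU\in\operatorname{End}H,
\]
such that $\ell_0v\in\HH_-$.
\end{defn}

The vector $v$ plays the role of Teleman's vacuum \cite{Te}. For a CohFT with constant unit we take $v=\one$. We shall use two standard facts.

\begin{enumerate}[(G1)]
\item A filtered symplectic map $\Phi$ acts on potentials by Givental's formula $\widehat\Phi$. This is a heat operator, determined by the Lagrangian subspace $\Phi^{-1}\HH_-$, followed by the substitution $\mathbf q\mapsto\Phi^{-1}\mathbf q$. Each coefficient of the result is a finite sum over stable graphs. The action preserves rationality and conjugates symmetries by $\Phi$ \cite{Gi1,CI}. If $\Phi$ preserves $\HH_-$, the heat operator is absent. If $\Phi$ commutes with $z$, it takes CohFTs to CohFTs \cite{Te,PPZ}.
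\item Let $\cL\subset\HH$ be the graph of $d\cF_0$. Symmetries are tangent to $\cL$. For $t\in H$, let $f_t\in\cL$ be the point over $t-zv$. Its tangent space is $\cT_t=S_t^{-1}\HH_+$, and $\de_Xf_t=S_t^{-1}X$, where $z\de_XS_t=X\cdot S_t$ and $S_0=1$. If $v=\one$ is a constant unit, the tangent space at any point of $\cL$ with $q_1$ invertible is $\cT_t$, where $t$ is the solution of $[S_t\mathbf q]_+\in z\HH_+$ \cite{Gi3}. This last fact is proved near $-z\one$, and it extends by rationality.
\end{enumerate}

\subsection{The duality}

\begin{defn}\label{def:dual}
A theory $(\cA,\one)$ with constant unit is \emph{dual in all genera} to a conformal theory $(\cA',v)$ if there is a filtered symplectic map $\Phi:\HH'\to\HH$ with $\Phi\HH'_-=\HH_-$ such that
\[
\cA'(\mathbf q)=\cA(\Phi\mathbf q),\qquad \Phi\,\ell_0=z^{-1}\Phi,\qquad \Phi v=\one .
\]
\end{defn}

Thus the two potentials are expansions of a single function in two systems of linear coordinates, and the string equation of $\cA$ is the homogeneity equation of $\cA'$. The terminology is justified by the following

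\begin{prop}\label{prop:genus0}
In this situation the genus zero part of $\cA'$ is a conformal Frobenius manifold of charge one, and its Dubrovin dual is the Frobenius manifold of $\cA$. At the origin $e=\sigma\one$, where $\sigma/z$ is the leading term of $\ell=\Phi z^{-1}\Phi^{-1}$.
\end{prop}

\begin{proof}
Primes refer to $\cA'$. The vector $(1-\ell_0)f'_t$ lies in $\cT'_t$, and its positive part is $E=\cU v(0)+(\frac12-\mu)t$. A tangent vector is determined by its positive part, so $(1-\ell_0)f'_t=\de_Ef'_t$. The coefficient of $z^{-1}$ says that the prepotential has degree two under $E$, up to quadratic terms. Since $\mu$ is skew, $L_E\eta=\eta$. Differentiating in $t$ gives
\begin{equation}\label{eq:l0}
S'_t\,\ell_0\,S_t'^{-1}=z\de_z+\tfrac12+\mu+z^{-1}E\,\cdot\ .
\end{equation}
As $\ell_0$ is conjugate to $z^{-1}$ by a filtered map, $E\,\cdot$ is invertible. The vector $\xi_t=-z^{-1}f'_t$ lies in $\cT'_t$ and has positive part $v$. Write $\xi_t=S_t'^{-1}(e+O(z))$. Comparison with $\de_X\xi_t=-z^{-1}S_t'^{-1}X$ gives $X\cdot e=X$. This proves the first claim.

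The operator $\ell$ is a symmetry of $\cA$ with $[\ell,z^{-1}]=\ell$. It therefore induces the same invertible map $\sigma$ between all consecutive quotients of the filtration. Write $-\ell f_\tau=S_\tau^{-1}(a+O(z))$ and differentiate at $\tau=0$. We get $\sigma=a\,\star$, so the point $\Phi f'_0=-\ell^{-1}\one$ has invertible $q_1$. By (G2), $\Phi\cT'_t=\cT_\tau$ for some $\tau=\tau(t)$. Comparing positive parts gives $\Phi\xi_t=S_\tau^{-1}\one$, and differentiating gives
\begin{equation}\label{eq:compare}
\Phi\big(z^{-1}S_t'^{-1}X\big)=z^{-1}S_\tau^{-1}\tau_*X .
\end{equation}
So $t\mapsto\tau$ is an isomorphism, which we use to identify the two germs. At the origin $e=v(0)$, and \eqref{eq:compare} gives $\tau_*e=\sigma\one$.

By \eqref{eq:l0} and \eqref{eq:compare}, the vector $u_X=S_\tau^{-1}X$ also equals $\Phi S_t'^{-1}(E^{-1}\cdot X+O(z))$. Computing $\Omega(u_X,z^{-1}u_{X'})$ and $\Omega(u_X,\de_Wu_{X'})$ on the two sides, we find
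\[
g(X,X')=\eta(E^{-1}\cdot X,X'),\qquad g(X,W\star X')=\eta(E^{-1}\cdot X,\,W\cdot E^{-1}\cdot X').
\]
These are the formulas of Dubrovin's duality.
\end{proof}

Conversely, $\Phi$ can be recovered from $\ell$.

\begin{lem}\label{lem:Phi}
Let $\ell$ be infinitesimally symplectic, with $z\ell$ filtered, $[\ell,z^{-1}]=\ell$ and $\ell\HH_-\subset\HH_-$. Let $\sigma/z$ be its leading term, and let $H'$ be $H$ with the pairing $(\sigma^{-1}\cdot\,,\cdot)$. Then
\[
\Phi(z^ja)=\ell^{-j-1}(z^{-1}a),\qquad a\in H',\ j\in\bbZ,
\]
defines a filtered symplectic map with $\Phi\HH'_-=\HH_-$. It satisfies $\Phi^{-1}\ell\,\Phi=z^{-1}$ and $\Phi^{-1}z^{-1}\Phi=z\de_z+\frac12+\mu+\cU/z$ for some $\mu$ and $\cU$.
\end{lem}

\begin{proof}
The map is filtered and sends $\HH'_-$ into $\HH_-$, hence onto it. We have
\[
\Omega\big(\Phi(z^ia),\Phi(z^jb)\big)=(-1)^{j+1}\,\Omega\big(\ell^{-i-j-2}z^{-1}a,\,z^{-1}b\big).
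\]
The first argument on the right lies in $z\HH_+$ if $i+j\ge0$, and in $\HH_-$ if $i+j\le-2$. In both cases the pairing vanishes. For $i+j=-1$ we get $(-1)^i(\sigma^{-1}a,b)$, so $\Phi$ is symplectic. Finally, $\Phi^{-1}z^{-1}\Phi-z\de_z$ commutes with $z$, preserves $\HH'_-$, and lowers the filtration by at most one. It is therefore linear in $z^{-1}$.
\end{proof}

\section{Shift operators of Calabi--Yau threefolds}\label{sec:shift}

\subsection{Orbits and fixed points}

\begin{defn}
A smooth connected quasi-projective threefold $Y$ with an effective $T$-action is \emph{admissible} if $T$ preserves a nowhere vanishing holomorphic $3$-form, the sets $Y^+$ and $Y^-$ are closed, and the \emph{core} $Z=Y^+\cap Y^-$ is projective, connected and of positive dimension.
\end{defn}

From now on $Y$ is admissible, and orbits are one-dimensional. We say that an orbit \emph{ascends} from its limit at $t=0$ and \emph{descends} from its limit at $t=\infty$. For a component $F$ of $Y^T$, let $Y_F^\pm\subset Y^\pm$ be its Bia{\l}ynicki-Birula cells. Since $Z$ is projective and connected, any two fixed components are linked by a sequence of orbits.

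At a fixed point the three tangent weights add up to zero. They have no common factor, because the action is effective, so they are pairwise coprime. A fixed component is thus either an isolated point or a curve with normal weights $(1,-1)$. In particular $\dim Y^\pm\le2$.

Suppose that an orbit with stabilizer $\bbZ_m$, $m\ge2$, has a fixed point $P$ in its closure. Only one weight at $P$ is divisible by $m$, so the closure of the orbit is a connected component of the smooth variety $Y^{\bbZ_m}$. It follows that $P$ is isolated and that this weight is $\pm m$. The same argument, applied to the divisors of $m$, shows that the stabilizers of all other orbits ending at $P$ have order prime to $m$.

We measure degrees $|\beta|$ with a $T$-linearized ample line bundle. Its weights define integer \emph{heights} $h(F)$, such that an orbit with stabilizer $\bbZ_m$ ascending from $F$ to $F'$ has degree $(h(F')-h(F))/m$.

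Fixed stable maps land in $Z$, so the Gromov--Witten theory of $Y$ is defined by localization. For each $\nu\in\bbC^*$ it is a CohFT with constant unit on $H=\bigoplus_FH^*(F,\bbK)$, and $QH_T(Y)$ denotes its genus zero part. The fundamental solution
\[
M(\nu,z)\,a=a+\sum_{\beta\ne0}Q^{|\beta|}\ev_{1*}\Big(\frac{\ev_2^*a}{-z-\psi_1}\cap[\overline{\cM}_{0,2}(Y,\beta)]^{\rm vir}\Big)
\]
satisfies $M(\nu,-z)^*M(\nu,z)=1$, and each of its coefficients in $Q$ is rational in $z$. By a pole of such a series we mean a pole of one of its coefficients. Let $\hp$ act on $H^{p,q}(F)$ as multiplication by $p$. The Calabi--Yau condition gives
\begin{equation}\label{eq:homog}
M(\nu,z)=\nu^{-\hp}M(\nu/z)\,\nu^{\hp},\qquad\text{where } M(s):=M(1,1/s).
\end{equation}
Note that $M(s)$ is regular at $s=0$, with value $1$. Unless stated otherwise we take $\nu=1$ and $s=1/z$, so that $\HH_-=sH[s]$.

\subsection{Localization and Virasoro symmetries}

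Let $w_j+n_j$ be the equivariant Chern roots of the normal bundle of $F$, with $w_j\in\bbZ$ and $n_j\in H^2(F)$. Then $\sum w_j=0$ and $\sum n_j=-c_1(F)$. With $B_{2i}$ the Bernoulli numbers, put
\[
\Gamma^*(y)=\exp\sum_{i\ge1}\frac{B_{2i}\,y^{1-2i}}{2i(2i-1)},\qquad
\Delta_F=\prod_j\frac{(w_j+n_j)^{1/2}}{\Gamma^*\big((w_j+n_j)/z\big)} .
\]
Let $\cA_F$ and $M^F$ be the ancestor potential and the fundamental solution of the ordinary Gromov--Witten theory of $F$, with Novikov variable $Q_F$.

\begin{prop}\label{prop:loc}
Expand the coefficients of $M$ at $z=0$. There are non-zero series $Q_F\in Q\,\bbC[[Q]]$ and classes $\tau_F\in Q\,H^{\rm even}(F,\bbC)[[Q]]$ such that
\[
R=M^{-1}\bigoplus_F\Delta_F\,\re^{-\tau_F/z}M^F
\]
is a power series in $z$ and $Q$, and $\cA_Y=\widehat R\,\prod_F\cA_F$.
\end{prop}

The proof is in Appendix~\ref{app}. For a point or a curve $F$, define
\[
D_F=z\Big(z\de_z+\tfrac{1-\dim F}2+\hp\Big)+c_1(F).
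\]
This operator is homogeneous of degree one for the grading $z\de_z+\hp$, and $[z^{-1},D_F]=1$.

\begin{lem}\label{lem:blocks}
Let $F$ be a point or a curve of positive genus.
\begin{enumerate}[(a)]
\item $\cA_F$ is rational. Its expansion at an even point of $z\HH_+$, where the $H^0$-component of $q_1$ is non-zero, is the potential of a CohFT.
\item The operator $z^{-1}\varphi(D_F)$ is a symmetry of $\cA_F$ for every $\varphi\in\bbC[[x]]$.
\item There is a filtered symplectic map $\Theta$ which fixes $\cA_F$ and satisfies $\Theta z^{-1}\Theta^{-1}=z^{-1}\re^{-D_F}$. The operator $\Theta-1$ raises the degree.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F$ contains no rational curves, ancestors and descendants agree.

(a) By the dilaton equation we may assume that the component in question is $-1$, at the cost of multiplying $c_{g,n}$ by the $(2g-2+n)$-th power of a constant. The remaining translation inserts classes of complex degree greater than one. The virtual dimension is bounded above independently of the degree of the map, so only finitely many such insertions contribute. Translations preserve the gluing axioms \cite{PPZ}.

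(b) For monomials $\varphi$ these are the Virasoro constraints. They were proved for a point by Kontsevich \cite{Ko}, and for curves, odd classes included, by Okounkov and Pandharipande \cite{OP}. For dimension reasons only finitely many monomials contribute to each coefficient.

(c) The map $\varphi\,\de_x\mapsto z^{-1}\varphi(D_F)$ is a homomorphism of Lie algebras. If $\varphi\in x^2\bbC[[x]]$, the operator $z^{-1}\varphi(D_F)$ raises the degree. It therefore preserves the filtration, because $\hp\in\{0,1\}$. Its exponential converges, and it fixes $\cA_F$ by (b). These exponentials realize all formal diffeomorphisms tangent to the identity, and one of them takes $\de_x$ to $\re^{-x}\de_x$.
\end{proof}

For $w\in\bbZ$, write $(y)_w=\Gamma(y+w)/\Gamma(y)$, a rational function of $y$. We define
\begin{equation}\label{eq:B}
\begin{gathered}
\cS(s)=\bigoplus_FQ^{h(F)}\prod_j(w_js+n_j)_{w_j},\qquad
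G(s)=s^{\hp-1}\,\cS(s)\,(s+1)^{2-\hp},\\
B(s)=M(s)^{-1}G(s)\,M(s+1),\qquad \ell=s\,B(s)\,\re^{\de_s}\,s^{-1}.
\end{gathered}
\end{equation}
Clearly $[\ell,z^{-1}]=\ell$. Let $\alpha$ run over the \emph{elementary pieces} of $Y^T$: its isolated points, its curves of positive genus, and two points for each of its rational curves.

\begin{prop}\label{prop:vir}
There are a symplectic power series $\cR(z)$ and constants $\kappa_\alpha\in\bbK^*$ such that
\[
\cA_Y=\widehat\cR\prod_\alpha\cA_\alpha,\qquad
\cR^{-1}\ell\,\cR=\bigoplus_\alpha\kappa_\alpha\,z^{-1}\re^{-D_\alpha},
\]
and all $H^0$-components of $\cR(0)^{-1}\one$ are non-zero. In particular $\cA_Y$ is rational, $\ell$ is a symmetry of $\cA_Y$, and $z\ell$ is filtered.
\end{prop}

\begin{proof}
Fix $F$ and conjugate by $z^{\hp}$. Then $\re^{-D_F}$ becomes $s^{\delta}\re^{\de_s}s^{-\delta}$, where $\delta=\frac{1-\dim F}2+c_1(F)$. The operator $\Delta_F$ becomes $\prod_j(y_j/s)^{1/2}/\Gamma^*(y_j)$, where $y_j=w_js+n_j$. We use Stirling's formula $\Gamma(y)=\sqrt{2\pi}\,y^{y-1/2}\re^{-y}\Gamma^*(y)$ as a shorthand for the formal difference equation satisfied by $\Gamma^*$. Since $\sum w_j=0$, $\sum n_j=-c_1(F)$ and $n_j^2=0$, it gives
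\[
s^\delta\prod_j\frac{(y_j/s)^{1/2}}{\Gamma^*(y_j)}=\text{const}\cdot\frac{c^{\,s}}{s\prod_j\Gamma(y_j)},\qquad c=\prod_jw_j^{w_j}.
\]
This function conjugates $s\,\re^{\de_s}$ into $c^{-1}(s+1)\prod_j(y_j)_{w_j}\,\re^{\de_s}$. Undoing the conjugation by $z^\hp$, we see that $\Delta_Fz^{-1}\re^{-D_F}\Delta_F^{-1}$ is a constant multiple of the $F$-block of $s\,G(s)\,\re^{\de_s}s^{-1}$.

Conjugation by $\re^{\tau_F/z}$ adds a scalar to $D_F$. Hence the $F$-block of $R^{-1}\ell R$ is a multiple of $z^{-1}\exp(-\bar D_F)$, where $\bar D_F=(M^F)^{-1}D_FM^F$. If $F\ne\bbP^1$, then $M^F=1$. If $F=\bbP^1$, then $\bar D_F$ is $D_F$ with $c_1(F)$ acting by quantum multiplication, and its exponential converges in the $(z,Q)$-adic topology. By Givental's theorem \cite{Gi1}, $\cA_{\bbP^1}=\widehat R_F(\cA_{\pt}\otimes\cA_{\pt})$ for a symplectic power series $R_F$ with $R_F^{-1}\bar D_FR_F=D_{\pt}\pm2Q_F^{1/2}$. The columns of $R_F(0)$ are the normalized idempotents. Let $\cR$ be the product of $R$ with these matrices.

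Finally, $R(0)^{-1}\one$ equals $\Delta_F(0)^{-1}+O(Q)$ on $F$, which is invertible in the quantum cohomology of $F$. The last assertions follow from Lemma~\ref{lem:blocks} and (G1).
\end{proof}

\subsection{The poles of the shift operator}

In view of Lemma~\ref{lem:Phi} we must decide whether $\ell$ preserves $\HH_-$, that is, whether $B(s)$ is a polynomial.

\begin{prop}\label{prop:poles}
The coefficients of $B(s)$ are $O(s)$ at infinity. Every finite pole of $B(s)$ is a rational number in the open interval $(-1,0)$, whose denominator divides the order of the stabilizer of a point of $Y^-\setminus Z$.
\end{prop}

\begin{proof}
The first claim holds because $z\ell$ is filtered. For the second, let $\cY\to\bbP^1$ be obtained from two copies of $\bbC\times Y$ by the gluing $(u,y)\sim(u^{-1},u\cdot y)$. Let $T\times\bbC^*$ act on the first chart by $(t,r)(u,y)=(ru,t\cdot y)$, and give its two equivariant parameters the values $s$ and $1$. On the fibres over $0$ and $\infty$ the parameter $\nu$ then takes the values $s$ and $s+1$.

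Let $\cN$ be the space of genus zero stable maps to $\cY$ of degree one over $\bbP^1$, with one marking over $0$ and one over $\infty$. Weight its components by $Q^{\deg}$, so that the constant sections through $F$ have degree $h(F)$. The shift operator is $\bbS a=\ev_{0*}(\ev_\infty^*a\cap[\cN]^{\rm vir})$. A map fixed by $T\times\bbC^*$ is a constant section with trees attached over $0$ and $\infty$. The moving part of the normal bundle of that section is $\bigoplus\mathcal O(-w_j)$. Localization therefore gives, as in \cite{BMO,MO,Ir},
\begin{equation}\label{eq:shift}
\bbS(s)=M(s,1)^{-1}\,\cS(s)\,M(s+1,1).
\end{equation}
By \eqref{eq:homog}, $B(s)=s^{\hp-1}\bbS(s)(s+1)^{2-\hp}$. All its poles are rational. For $s_0=i/m$ in lowest terms, let $T_{s_0}$ be the subtorus $\{(c^i,c^m)\}$. We distinguish three cases.

\emph{The case $s_0\ne0,-1$.} The subtorus acts non-trivially on both special fibres, so the trees of a $T_{s_0}$-fixed map lie in $Z$. Its section is $u\mapsto u^{s_0}\cdot y$ in the first chart and $u\mapsto u^{s_0+1}\cdot y$ in the second, with $y\in Y^{\bbZ_m}$. It must extend over $0$ and $\infty$. If $s_0\notin[-1,0]$, this forces $y\in Z$. If $-1<s_0<0$, it forces $y\in Y^-$, and so again $y\in Z$, unless $Y^-\setminus Z$ meets $Y^{\bbZ_m}$. Apart from this exception, the $T_{s_0}$-fixed locus is proper in each degree. Localization to it shows that $(\bbS a,b)$ is regular at $s_0$ for all non-localized classes $a$ and $b$. These span $H$ at $\nu=s_0$ and at $\nu=s_0+1$, so $B$ is regular at $s_0$.

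\emph{The case $s_0=0$.} Let $\cN^\circ\subset\cN$ be the open locus with no tree over $0$. Replacing $\cN$ by $\cN^\circ$ removes the first factor of \eqref{eq:shift}. A $T_0$-fixed point of $\cN^\circ$ is a section $u\mapsto y$, with $y\in Y^-$, together with a tree in $Z$ over $\infty$. These maps form an open and closed part of $\cN^{T_0}$, detected by the weight of the cotangent line at the first marking.

We claim that $\ev_0$ is proper on this locus. It suffices to show that $\{t\cdot y:|t|\ge1,\ y\in C\}$ is relatively compact in $Y$ for every compact $C\subset Y^-$. In an equivariant projective compactification, a sequence of such half-orbits has a subsequence which converges to a broken orbit. The first piece of the limit ends in $Y$. The next piece lies in $Y$, because $Y$ is open and invariant, and it lies in $Y^-$, because $Y^-$ is closed. So it also ends in $Y$, and the claim follows by induction.

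Now localize to the $T_0$-fixed locus and expand the inverse Euler class of its virtual normal bundle at $s=0$. For a non-localized class $a$, this writes $\cS(s)M(s+1,1)a$ as a series of non-localized classes supported on $Y^-$. Such classes have real degree at least two, since $\dim Y^-\le2$. Hence $\cS(s)M(s+1,1)$ is regular at $s=0$, and its value there has image in $\bigoplus H^2(F)$. It follows that
\[
B(s)=M(s)^{-1}\,s^{\hp-1}\,\cS(s)\,M(s+1,1)\,(s+1)^{2-\hp}
\]
is regular at $s=0$.

\emph{The case $s_0=-1$.} Up to sign, $\Omega(s\phi,s\phi')$ is the residue of $(\phi(-s),\phi'(s))\,ds$ at infinity. This residue is invariant under translations. So the fact that $\ell$ is infinitesimally symplectic reads $B(-s-1)^*=-B(s)$, and we are back in the previous case.
\end{proof}

The leading coefficient $\sigma=\lim_{s\to\infty}B(s)/s$ is the value of the shift operator at $\nu=1$, $z=0$. Thus $\sigma\one$ is the equivariant \emph{Seidel element} of the action.

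\section{The duality theorem}\label{sec:main}

\subsection{Construction of the conformal theory}

We can now answer Question~\ref{ques}.

\begin{thm}\label{thm:main}
For an admissible threefold $Y$ the following are equivalent.
\begin{enumerate}[(i)]
\item For some $\nu\in\bbC^*$, $QH_T(Y)$ is the Dubrovin dual of a conformal Frobenius manifold.
\item For some $\nu\in\bbC^*$, the Gromov--Witten theory of $Y$ is dual in all genera to a conformal theory.
\item $T$ acts freely on $Y^-\setminus Z$ or on $Y^+\setminus Z$.
\end{enumerate}
If $T$ acts freely on $Y^-\setminus Z$, one can take $\nu=1$, and the unit of the conformal Frobenius manifold at the origin is the Seidel element.
\end{thm}

The implication (ii)$\Rightarrow$(i) is Proposition~\ref{prop:genus0}. We prove (iii)$\Rightarrow$(ii) here, and (i)$\Rightarrow$(iii) in Section~\ref{sec:converse}. Note that inverting the action exchanges $Y^+$ with $Y^-$, and $\nu$ with $-\nu$.

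\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
We may assume that $T$ acts freely on $Y^-\setminus Z$. By Proposition~\ref{prop:poles}, $B(s)$ is a polynomial of degree one, so $\ell$ preserves $\HH_-$. Let $\Phi$ be given by Lemma~\ref{lem:Phi}, and put
\[
\cA'=\cA_Y\circ\Phi,\qquad v=\Phi^{-1}\one,\qquad\ell_0=\Phi^{-1}z^{-1}\Phi .
\]
Then $\cA'$ is rational, and its genus zero part is homogeneous of degree two. The operators $z^{-1}$ and $\ell_0$ are symmetries of $\cA'$, and $\ell_0v\in\HH'_-$. It remains to show that the expansion of $\cA'$ at $-zv$ exists and comes from a CohFT.

Let $\Theta=\bigoplus\Theta_\alpha$ be as in Lemma~\ref{lem:blocks}(c). Let $\Sigma=\bigoplus\Sigma_\alpha$, where $(\Sigma_\alpha f)(z)=\kappa_\alpha^{-1/2}f(z/\kappa_\alpha)$. By Proposition~\ref{prop:vir}, the filtered symplectic map $\cR'=\Phi^{-1}\cR\,\Theta\,\Sigma$ commutes with $z$, and
\[
\cA'=\widehat{\cR'}\prod_\alpha\cA_\alpha\circ\Sigma_\alpha .
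\]
To expand $\cA'$ at $-zv$ is to expand $\prod\cA_\alpha$ at $-\Theta^{-1}\cR^{-1}\ell^{-1}\one$. At this point the $H^0$-components of $q_1$ are those of $\cR(0)^{-1}\one$, multiplied by $-\kappa_\alpha^{-1}$. They are non-zero, so by Lemma~\ref{lem:blocks}(a) each $\cA_\alpha$ expands to the potential of a CohFT $c_{g,n}$.

Composition with $\Sigma_\alpha$ amounts to multiplying the part of $c_{g,n}$ of complex degree $j$ by $\kappa_\alpha^{\,j-3(2g-2+n)/2}$. This preserves the gluing axioms, and so does $\cR'$, by (G1). Hence $(\cA',v)$ is a conformal theory. The claim about the unit follows from Proposition~\ref{prop:genus0}.
\end{proof}

\begin{rmk}
The metrics $\eta$ and $g$ form a flat pencil even when the unit is not constant \cite{LQZ}. Under condition (iii), the loop space of $QH_T(Y)$ thus carries two compatible local Poisson brackets of hydrodynamic type. This extends the pencil found in \cite{BCR} for the dispersionless Ablowitz--Ladik hierarchy.
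\end{rmk}

\subsection{Poles of the fundamental solution}

A duality in genus zero yields a difference operator by Lemma~\ref{lem:periods}. To prove the converse we compare it with the shift operator, and for this we need to know the poles of $M$.

Let $\lambda_F:H\to\bbK$ be restriction to a point of $F$, and put $r_F=\lambda_FM$. For an integer $k\ge1$, set
\[
B_k(s)=\frac{B(s)B(s+1)\cdots B(s+k-1)}{(s+1)\cdots(s+k-1)},\qquad
\gamma_{k,F}(s)=\frac{(s+k)^2}{s}\prod_j(w_js)_{kw_j}.
\]
Then \eqref{eq:B} gives
\begin{equation}\label{eq:row}
r_F(s)\,B_k(s)=Q^{kh(F)}\gamma_{k,F}(s)\,r_F(s+k).
\end{equation}
Each $\gamma_{k,F}$ has a simple pole at infinity. If $F$ is a curve, $\gamma_{k,F}=(-1)^k(s+k)$. If $F$ is a point, $\gamma_{k,F}(-s-k)=-\gamma_{k,F}(s)$.

A pole of $r_F$ at $s_0>0$ comes from fixed maps whose first marking lies on a cover of an ascending orbit, with tangent weight $1/s_0$. Starting from that cover, take the longest string of covers joined at nodes whose smoothing has weight zero. We call it the \emph{chain} of the map. If the chain ends on $F'$, its degree is $s_0(h(F')-h(F))$. The rest of the map is attached with a smoothing factor $1/(-\psi-\psi')$, where $\psi$ has weight $1/s_0$. Summing over the rest thus gives the rows of $M$ indexed by $F'$, evaluated at $z=\psi$, with the terms that would prolong the chain omitted. For $s_0<0$ the same holds with descending orbits.

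\begin{lem}\label{lem:rows}\leavevmode
\begin{enumerate}[(a)]
\item Every finite pole of $r_F$ has the form $d/m$, where $d\ne0$ is an integer and $\bbZ_m$ is the stabilizer of an orbit of $Z$. This orbit ascends from $F$ if $d>0$, and descends from $F$ if $d<0$.
\item If such an orbit has $m\ge2$ and other end $F'$, and if $d$ is prime to $m$, then the pole at $d/m$ is simple. Its residue is a non-zero multiple of $r_{F'}(d/m)$.
\item If $F$ is a curve, $r_F$ has no finite poles.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. In (b), the only chain is the $|d|$-fold cover of the given orbit, because the other orbits at $F$ and $F'$ have stabilizers of order prime to $m$. The weights on the cohomology of the pulled-back normal bundle have the form $w+jm/d$, with $w$ prime to $m$. None of them vanishes, so the cover is a rigid and unobstructed fixed map, and its contribution is non-zero.

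In (c), all orbits ending on $F$ are free, so the poles are non-zero integers. By Proposition~\ref{prop:poles}, $B$ is regular at the integers. Starting from $s=0$, equation \eqref{eq:row} with $k=1$ shows inductively that $r_F$ is regular at $s=1,2,\dots$. For the negative integers, invert the action.
\end{proof}

Let $\cK=\bigcup_N\bbC(s)((Q^{1/N}))$, and let $\cK_0\subset\cK$ be the subfield of series with finitely many poles in total. It contains $\bbK(s)$ and, by Proposition~\ref{prop:poles}, the entries of $B$. It is algebraically closed in $\cK$. Indeed, let $x\in\cK$ be a simple root of a polynomial $p$ over $\cK_0$. Each sufficiently high coefficient of $x$ is then a polynomial in the earlier ones and in the coefficients of $p$, divided by the leading coefficient of $p'(x)$.

The following lemma replaces Schur's lemma. Blocks refer to the decomposition $H=\bigoplus H^*(F)$.

\begin{lem}\label{lem:schur}
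Let $A$ be a matrix over $\cK_0$ such that $MAM^{-1}$ is block diagonal. Let $\chi\in\cK_0$, and put $I=\{F: r_FA=\chi\,r_F\}$. Let $P\in I$ be an isolated fixed point.
\begin{enumerate}[(a)]
\item If a non-free orbit joins $P$ to $F$, then $F\in I$.
\item Suppose that some free orbit of $Z$ ascends from $P$. Suppose also that, whenever a non-free orbit ascends from $P$ to $F'$, no orbit of $Z$ ascends from $F'$. Then some free orbit ascends from $P$ to a member of $I$. The same holds for descending orbits.
\end{enumerate}
\end{lem}

\begin{proof}
We have $r_P(A-\chi)=0$, and $A-\chi$ is regular for large finite $|s|$.

(a) Take residues and use Lemma~\ref{lem:rows}(b). Every coefficient of $r_F(A-\chi)$ vanishes at infinitely many points, and hence is zero.

(b) Let $J$ be the set of components reached from $P$ by ascending free orbits, and assume that $J\cap I=\emptyset$. Let $J_0\subset J$ consist of the members of least height $h$. We compute the residue of $r_P(A-\chi)$ at a large integer $d$.

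A chain which begins with a non-free orbit stops at the upper end $F'$ of that orbit. By (a) we have $F'\in I$, so $F'\notin J$ and the chain is isolated. It contributes a multiple of $r_{F'}(A-\chi)$, which is zero.

The chains which end on some $F\in J_0$ are $d$-fold covers of single free orbits. They form a gerbe over the scheme $X_F=(Y_P^+\cap Y_F^-)/T$, which is therefore proper. Both cells are surfaces, because a one-dimensional cell is never free. For such a cover $f$ and a point $y$ of the orbit, the invariant part of $H^*(f^*TY)$ is computed by the \v{C}ech complex
\[
T_yY_P^+\oplus T_yY_F^-\longrightarrow T_yY .
\]
So the virtual class of $X_F$ is the intersection product of two curves in the smooth surface of free orbits. If $X_F$ is finite, its degree is positive. Otherwise $X_F$ is the rational curve $(Y_P^+\setminus P)/T$. The volume form induces a nowhere vanishing $2$-form on the surface, so in this case the degree is $-2$, by adjunction. The moving part of the virtual tangent space has the same character at all points of $X_F$, since it is determined by the weights at $P$ and $F$. These chains therefore contribute with a non-zero coefficient $c_{d,F}\in\bbC$.

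All other chains have degree at least $d(h-h(P)+1)$, and the terms of $r_F$ which would prolong a chain have degree at least $d$. Dividing by $Q^{d(h-h(P))}$, we conclude that
\[
\sum_{F\in J_0}c_{d,F}\;r_F(A-\chi)\quad\text{vanishes at $s=d$ modulo }Q^{d-c},
\]
where $c$ does not depend on $d$.

Now $r_F(A-\chi)=\phi_FM$, where $\phi_F=\lambda_F(MAM^{-1}-\chi)$ is a non-zero covector supported on the block $F$. Consider the lowest power of $Q$ which occurs in some $\phi_F$. At this order $M$ may be replaced by $1$, and different blocks cannot cancel. So a non-zero rational function vanishes at all large integers, which is absurd.
\end{proof}

\subsection{The converse}\label{sec:converse}

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
If there is no isolated fixed point, all orbits in $Y^\pm$ are free and we are done. So assume that there is one, and that (i) holds for $\nu=k\in\bbC^*$.

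\emph{Step 1: a second difference operator.} By homogeneity, the quantum connection at $\nu=k$ is that at $\nu=1$, with $s=k/z$. We return to $\nu=1$ and $s=1/z$. The rows of $S_\tau^{-1}$ solve the equation of Lemma~\ref{lem:periods}. That lemma thus gives matrices $B'_\tau(s)$, linear in $s$ with invertible leading coefficient, such that
\[
S_\tau^{-1}(s)\,B'_\tau(s)=B'(s)\,S_\tau^{-1}(s+k),\qquad B'(-s-k)^*=-B'(s),
\]
where $B'=B'_0$. Hence $L'=B'\re^{k\de_s}$ maps each $\cT_\tau$ into $z^{-1}\cT_\tau$.

By Proposition~\ref{prop:loc}, the spaces $R^{-1}\cT_\tau$ include $\re^{-a/z}\HH_+$, where $a$ acts on $H^*(F)$ by an independent formal variable $a_F$. So $\re^{a/z}R^{-1}L'R\,\re^{-a/z}$ has at most a simple pole at $z=0$. Its off-diagonal blocks carry the factors $\re^{(a_F-a_{F'})/z}$, and so they vanish. It follows that
\[
b(s)=M(s)\,B'(s)\,M(s+k)^{-1}
\]
is an invertible block diagonal matrix over $\cK$. At an isolated point $P$, its entry satisfies $b_P(-s-k)=-b_P(s)$, and the coefficients of $b_P$ are $O(s)$ at infinity.

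\emph{Step 2: $k$ is an integer.} Define a matrix $A$ over $\cK_0$ by
\[
B'(s)B(s+k)=A(s)\,B(s)B'(s+1).
\]
Then $MAM^{-1}$ is block diagonal. Its entry $\chi$ at an isolated point $P$ is an eigenvalue of $A$, so it lies in $\cK_0$. By Lemma~\ref{lem:schur}, the set $I$ contains $P$ and a component $P'$ joined to $P$ by an orbit.

For $F\in I$, the non-zero covector $u=\lambda_Fb$ satisfies
\[
u(s)\,G(s+k)=Q^{h(F)}\chi(s)\,\gamma_{1,F}(s)\,u(s+1).
\]
If $F$ is a point, this is a scalar equation. If $F$ is a curve, $Q^{-h(F)}G$ is triangular on $H^{\rm even}(F)$, with diagonal entries $-(s+1)$ and $-s$. We then get a scalar equation by evaluating on $\pt$, or on $1$ if $u(\pt)=0$. Take leading coefficients in $Q$, and push their divisors forward to $\bbC/\bbZ$, where the contributions of $u$ cancel. The image of the divisor of $\gamma_{1,F}$ is
\[
\delta_F=[0]+\sum_j\operatorname{sgn}(w_j)\,\big[\tfrac1{w_j}\bbZ/\bbZ\big].
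\]
We find that the difference between $\delta_F$ and its translate by $k$ depends only on $\chi$. Hence $\delta_P-\delta_{P'}=\sum_{m\ge1}c_m[\frac1m\bbZ/\bbZ]$ is invariant under translation by $k$. Its $m$-th Fourier coefficient $\sum_{m'|m}m'c_{m'}$ must then vanish whenever $km\notin\bbZ$. By induction on $m$, we get $c_m=0$ whenever $km\notin\bbZ$.

Suppose that $k\notin\bbZ$. The weights at $P$ are pairwise coprime, so at least two of them satisfy $kw\notin\bbZ$. No two weights at $P$ are opposite. So these two also occur at $P'$, and then all three weights agree. This is impossible. If the orbit joining $P$ and $P'$ is non-free, its two ends have opposite weights along it. If it is free, its lower end has two positive weights and its upper end has two negative ones. Hence $k\in\bbZ$. Inverting the action if necessary, we assume that $k\ge1$.

\emph{Step 3: comparison with the shift operator.} Suppose that $T$ does not act freely on $Y^-\setminus Z$. We shall show that it acts freely on $Y^+\setminus Z$. Let $P$ now be the upper end of an orbit in $Y^-\setminus Z$ with stabilizer $\bbZ_m$, $m\ge2$. Redefine
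\[
A=B'B_k^{-1},\qquad \chi=Q^{-kh(P)}\,b_P/\gamma_{k,P}.
\]
Lemma~\ref{lem:schur} applies again, and $P\in I$. Let $\chi_0\in\bbC(s)$ be the leading coefficient of $\chi$. By Step 1, it is bounded at infinity and invariant under $s\mapsto-s-k$. For $F\in I$, equation \eqref{eq:row} gives
\[
r_F(s)\,B'(s)=Q^{kh(F)}\chi(s)\,\gamma_{k,F}(s)\,r_F(s+k).
\]
Since $B'$ is a polynomial, the lowest power of $Q$ on the right yields the following.
\begin{equation}\label{eq:key}
\text{For $F\in I$, each finite pole of $\chi_0\gamma_{k,F}$ is a pole of $r_F$, of at least the same order.}
\end{equation}
At $s=-1/m$ the function $\gamma_{k,P}$ has a pole, while $r_P$ is regular by Lemma~\ref{lem:rows}(a). So $\chi_0$ is not constant.

If $I$ contained a curve, then $(s+k)\chi_0$ would be a polynomial, by \eqref{eq:key} and Lemma~\ref{lem:rows}(c). By symmetry so would $s\chi_0$, and $\chi_0$ would be constant. Hence $I$ consists of isolated points. Let $F_0\in I$ have least height. By Lemma~\ref{lem:schur}, no orbit of $Z$ descends from $F_0$, so all finite poles of $r_{F_0}$ are positive. The function $\chi_0\gamma_{k,F_0}$ is odd under $s\mapsto-s-k$, so by \eqref{eq:key} it has no finite poles. It is $O(s)$ at infinity, and therefore
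\begin{equation}\label{eq:chi}
\chi_0=\text{const}\cdot\frac{s+k/2}{\gamma_{k,F_0}(s)} .
\end{equation}

\emph{Step 4: the weights at $F_0$.} Some orbit of $Z$ ascends from $F_0$, because $Z$ is connected and is not a point. Suppose that such an orbit has stabilizer $\bbZ_n$, $n\ge2$, and upper end $F_1$. Then $F_1\in I$. At $s=-1/n$ the function $\gamma_{k,F_0}$ has a zero, $\gamma_{k,F_1}$ has a pole, and $r_{F_1}$ has a simple pole. By \eqref{eq:key} and \eqref{eq:chi}, $s+k/2$ must vanish there. So \emph{in this situation $n=2$ and $k=1$}.

If $F_0$ has only one positive weight, its ascending orbit is non-free. Then $k=1$ and the weights are $(2,-1,-1)$. This gives $\gamma_{1,F_0}=4s+2$, so $\chi_0$ is constant, a contradiction.

So $F_0$ has two positive weights. Then $\gamma_{k,F_0}(0)=0$, and $\chi_0$ has a pole at $0$. By \eqref{eq:key}, $\gamma_{k,F}(0)=0$ for all $F\in I$, which means that every member of $I$ has two positive weights. In particular, \emph{no free orbit ascends to a member of $I$}.

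By Lemma~\ref{lem:schur}(b), a non-free orbit $O\subset Z$ must then ascend from $F_0$, say to $F_1$. Thus $k=1$, the orbit $O$ has stabilizer $\bbZ_2$, and it is the only such orbit. The weights are $(2,w,-2-w)$ at $F_0$, with $w$ odd, and $(-2,1,1)$ at $F_1$. If $w>1$, then $\chi_0\gamma_{1,F_1}$ has a pole at $-1/w$, where $r_{F_1}$ is regular. So $w=1$.

Apply Lemma~\ref{lem:schur}(b) first to $F_1$ and then to $F_0$. It shows that no free orbit of $Z$ ascends from either point. As $Z$ is connected, it is the closure of $O$. The positive weights at its two fixed points are $(2,1)$ and $(1,1)$, and the weight $2$ belongs to $O$. Hence $T$ acts freely on $Y^+\setminus Z$.
\end{proof}

\begin{rmk}
The assumption that $Z$ is not a point is needed for the converse. The quantum cohomology of $\bbC^3$ has rank one, so it is a Dubrovin dual for all non-zero weights.
\end{rmk}

\subsection{Examples}

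\emph{The resolved conifold.} For the anti-diagonal action, $Z=Y^T=\bbP^1$ and both ends are free. In the basis $1,\pt$ we have $r_Z=(f,\,-s^{-1}Q\de_Qf)$, where $f={}_2F_1(s,-s;1;Q)$. Equation \eqref{eq:row} is a contiguity relation of Gauss. With $h(Z)=0$, it gives
\[
\sigma\one=(2Q-1)+2(1-Q)\,\pt .
\]
In the coordinates $(v,w)$ of \cite{BCR}, this is the unit of $\cM_{AL}$ at $v=0$, $\re^w=Q$.

\emph{Toric threefolds.} Let $Y\ne\bbC^3$ be a semi-projective toric Calabi--Yau threefold, and let $T$ be a subtorus preserving the volume form. Then $Y$ is admissible as soon as the weights of $T$ on the non-compact legs of the toric diagram are non-zero. Non-free orbits in $Y^\pm$ are isolated, so they are toric. The duality therefore holds if and only if all positive leg weights equal $1$, or all negative ones equal $-1$. For local $\bbP^2$ the three leg weights add up to zero, so they must be $\pm(1,1,-2)$. Thus the duality holds exactly for the actions which fix a line pointwise.

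\emph{Non-toric threefolds.} Let $S$ be the minimal resolution of a du Val singularity, with a contracting action whose tangent weights at each fixed point add up to $1$. Give $\bbC$ the weight $-1$. Then $Y=S\times\bbC$ is admissible and $T$ is free on $Y^-\setminus Z$. So the threefolds attached to the surfaces of \cite{BMS} are duals in all genera. The same is true of every admissible threefold without isolated fixed points, whatever the genera of its fixed curves.

\section{Outlook}\label{sec:outlook}

Several questions remain open. On the side of integrable systems, Definition~\ref{def:dual} suggests that the Dubrovin--Zhang hierarchy of $Y$ inherits a second dispersive Poisson bracket from the conformal theory. We have not proved that this bracket is polynomial.

When both ends of $Y$ contain non-free orbits, $\ell$ is still a symmetry of $\cA_Y$, but its quantization is an operator of second order. We expect that $QH_T(Y)$ is then dual to a discriminant stratum of a larger conformal Frobenius manifold, with $m-1$ extra directions for each orbit in $Y^-\setminus Z$ with stabilizer $\bbZ_m$.

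Finally, it would be interesting to extend Theorem~\ref{thm:main} to orbifolds and to higher dimensions. There the bound on $\dim Y^-$ used in Proposition~\ref{prop:poles} is no longer automatic, and it should become part of the criterion.

\appendix
\section{The localization formula}\label{app}

We prove Proposition~\ref{prop:loc}. The argument is that of \cite{Gi2,CGT}. We go through it because here the orbits may form arbitrary families.

Consider a $T$-fixed stable map with $2g-2+n>0$. A \emph{vertex} is a connected component of the preimage of $Y^T$ which is not contracted to a point by the stabilization to $\overline{\cM}_{g,n}$. Covers of orbits have at most two special points, so they are all contracted. The complement of the vertices thus consists of genus zero trees, attached through covers of orbits. Each tree is of one of three kinds. A \emph{tail} is attached once and has no marking, a \emph{leg} is attached once and has one marking, and a \emph{joint} is attached twice and has no marking.

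The smoothing of an attaching node has non-zero weight. Hence the fixed loci and their virtual classes are fibre products over $Y^T$ of those of the pieces \cite{GP}. The vertices contribute descendant invariants of $Y^T$, twisted by the inverse Euler class of its normal bundle. They interact with the trees only through the evaluation maps and the smoothing factors. Summing over all tails, legs and joints gives insertions
\[
\epsilon(\psi)\in H[[\psi]],\qquad L(\psi)\in\operatorname{End}H[[\psi]],\qquad W(\psi,\psi')\in H^{\otimes2}[[\psi,\psi']].
\]
Here $\epsilon$, $L-1$ and $W$ are $O(Q)$, and the term $1$ in $L$ accounts for markings which lie on vertices.

Let $f$ be the point over $\epsilon-z$ of the twisted descendant cone. Its tangent space is $K\HH_+$, where $K=1+O(1/z)$ is the twisted fundamental solution at an even point $\tau'=O(Q)$. We apply the comparison of descendants with ancestors \cite[Appendix 2]{CG}. Consider a vertex with any number of tails and with further insertions $a_i(\psi_i)\bar\psi_i^{k_i}$, where $\bar\psi_i$ are the ancestor classes. Its contribution is a derivative of the twisted ancestor potential at $\tau'$, taken at the point $K^{-1}f$ in the directions $z^{k_i}[K^{-1}a_i]_+$. So $\cA_Y$ is a sum over stable graphs, with leg and edge terms
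\[
\Pi=[K^{-1}L]_+,\qquad V=[(K^{-1}\otimes K^{-1})W]_{++}.
\]

To identify these terms, cut the genus zero one-point and two-point descendant series of $Y$ in the same way, and expand at $z=w=0$. The factor $1/(-z-\psi)$ has the same form as a smoothing factor. Hence the terms in which the descendant markings lie on covers of orbits add up to $\epsilon$, $L-1$ and $W$. The remaining terms are twisted genus zero correlators with these insertions. Writing $\mathsf c\in H^{\otimes2}$ for the inverse of the pairing, we obtain
\[
-zM\one=f,\qquad M=K\Pi,\qquad
\frac{\mathsf c-(M\otimes M)\mathsf c}{z+w}=\frac{\mathsf c-(K\otimes K)\mathsf c}{z+w}+(K\otimes K)V,
\]
where the two tensor factors depend on $z$ and $w$ respectively. Therefore
\[
\Pi=K^{-1}M,\qquad K^{-1}f=-z\,\Pi\one,\qquad V=\frac{\mathsf c-(\Pi\otimes\Pi)\mathsf c}{z+w}.
\]
The graph sum is thus Givental's formula for the power series $\Pi^{-1}=M^{-1}K$, applied to the twisted ancestor potential.

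Finally we use the quantum Riemann--Roch theorem \cite{CG}. It says that the twisted descendant potential of $F$ is, up to a constant, $\widehat\Delta_F$ applied to the untwisted one with Novikov variable $\pm Q^{|F|}$. The sign accounts for the term of order $1/z$ in the operator of \cite{CG}. So the $F$-block of $K\HH_+$ is the image under $\Delta_F$ of a tangent space of the untwisted cone, at some point $\tau_F$. By the string and divisor equations, this tangent space is $\re^{-\tau_F/z}M^F\HH_+$, and the ancestor potential at $\tau_F$ is $\cA_F$, where $Q_F=\pm Q^{|F|}\exp\int_F\tau_F$ if $F$ is a curve. Hence $K^{-1}\bigoplus_F\Delta_F\re^{-\tau_F/z}M^F$ is a power series in $z$. By the comparison of descendants with ancestors, its quantization takes $\prod\cA_F$ to the twisted ancestor potential. Composing it with $M^{-1}K$ gives $R$. \qed

\end{document}
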